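\documentclass[doublecol]{epl2}

\usepackage{amsmath,amssymb,bm}

\title{Universal heights of resonance peaks in multifrequency-driven dissipative systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Universal heights of resonance peaks}
\institute{}

\abstract{The time-averaged response of a bichromatically driven dissipative
system has peaks at rational frequency ratios $p/q$. Their shape is known to
be universal, while a rule for their heights has been lacking. We derive such
a rule for classical and quantum master equations with finitely many states,
at arbitrary driving strength. As $p/q$ approaches an irrational number, the
height is generically $e^{-hq+o(q)}$, where $h$ is the imaginary driving phase
at which the steady state loses its stability. The rate $h$ is piecewise
linear in the damping, with quantized slopes. Under a non-degeneracy condition
we also obtain the prefactor, whose modulus depends on $p$ and $q$ only modulo
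a Chern number. The results are applied to a random walk and to a dissipative
two-level system.}

\begin{document}

\maketitle

\section{Introduction}

The response of a dissipative system to two periodic forces depends on the
arithmetic of their frequencies. For a rational frequency ratio, time averages
vary with the relative phase of the forces, an effect exploited in many
ratchets \cite{Hanggi}. For an irrational ratio this dependence is absent, as
has been observed in a double quantum dot \cite{Forster}.

A scan of one frequency therefore shows peaks at rational ratios $p/q$ on a
smooth background. Their width and their sinc-shaped envelope follow from
time-translation symmetry \cite{Casado13,Cubero,Olivera20,Olivera22}. About
their height, symmetry says much less. For small amplitudes $A_1$ and $A_2$ it
is proportional to $A_1^pA_2^q$ \cite{Cuesta,Casado15}, but the coefficient is
an unknown function of $p$ and $q$, so that different peaks cannot be
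compared. Olivera-Atencio, Lamata, Kohler, and Casado-Pascual \cite{Olivera22}
posed the problem of finding a rule that links the height of a peak to the
simplicity of the fraction $p/q$.

More is known for closed systems. There, energy transfer between the drives
and the phase dependence of quasienergies are governed by Chern numbers
\cite{Martin,Crowley}, and resonant frequency intervals are expected to shrink
exponentially with $p$ and $q$ \cite{Nathan}. Lyapunov exponents at complex
phases, used by Herman \cite{Herman}, are the subject of Avila's global theory
\cite{Avila,AJS}. They encode the decay rates of dual lattice models \cite{Ge}
and have been applied to heating in driven critical systems \cite{Fang}.

In this work, we show that these exponents determine the peak heights of
dissipative systems. We first derive an upper bound for any number of
frequencies, Eq.~\eqref{upper}. For two frequencies, we prove that it
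generically gives the exact decay rate, Eq.~\eqref{law}. We then compute the
prefactor for a given observable, Eq.~\eqref{height}, and give conditions
under which it does not vanish. Finally, we treat two examples and suggest an
implementation.

\section{Some general theoretical results}

We consider a state $x\in\mathbb{R}^d$ and an observable $Q$ with
\begin{equation}
\dot x=[L(\bm\theta)-\gamma]x+b(\bm\theta),\qquad Q=c(\bm\theta)x,
\label{eom}
\end{equation}
where $\bm\theta=\bm\varphi+\bm\Omega t$ collects the $N$ driving phases. The
matrix $L$, the pump $b$, and the row vector $c$ are real for real
$\bm\theta$ and $2\pi$-periodic in each $\theta_j$. We assume that $L$ is
entire, and that $b$ and $c$ are analytic for $|\mathrm{Im}\,\theta_j|<R$. For
cosine drivings that enter linearly or through Arrhenius rates, $R=\infty$.

A master equation with finitely many states and generator
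$\mathcal L(\bm\theta)$ takes this form when we set $x=\rho-\rho_0$ and
$b=\mathcal L\rho_0$ for a fixed state $\rho_0$. Then $L$ is the restriction
of $\mathcal L$ to traceless operators, or to classical vectors with zero sum.
The rate $\gamma$, which may be zero, describes an additional relaxation term
$\gamma(\rho_0-\rho)$.

Let $U(t,\bm\theta)$ solve $\partial_tU=L(\bm\theta+\bm\Omega t)U$ with
$U(0,\bm\theta)=1$. Its growth at complex phases is measured by
\begin{equation}
\lambda(\bm y)=\lim_{t\to\infty}\frac1t
\ln\max_{\bm\theta\in\mathbb R^N}\|U(t,\bm\theta+i\bm y)\|.
\label{lambda}
\end{equation}
The maximum is submultiplicative in $t$, so the limit exists and equals the
infimum over $t>0$. The function $\lambda$ is even because $L$ is real, and
convex by the three-lines theorem.

We assume $\lambda(\bm0)<\gamma$. For a master equation this is just the
assumption of Ref.~\cite{Olivera22} that all solutions converge to a unique
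steady state. Indeed, the induced trace norm of $e^{-\gamma t}U$ then decreases
monotonically to zero for every real $\bm\theta$. By Dini's theorem it does so
uniformly, and hence exponentially.

The long-time average of $Q$ has the form \cite{Olivera20,Olivera22}
\begin{equation}
\overline Q_\infty(\bm\varphi)=\sum_{\bm k\cdot\bm\Omega=0}
q_{\bm k}e^{i\bm k\cdot\bm\varphi},
\label{average}
\end{equation}
with $\bm k\in\mathbb Z^N$. For these resonant vectors, variation of
constants gives
\begin{equation}
q_{\bm k}=\int_0^\infty\!\!dt\,e^{-\gamma t}
\big\langle e^{-i\bm k\cdot\bm\theta}c(\bm\theta+\bm\Omega t)
U(t,\bm\theta)b(\bm\theta)\big\rangle,
\label{qk}
\end{equation}
where the brackets denote the average over $\bm\theta$.

Fix $\bm y$ and $\varepsilon>0$, and choose $t_0$ such that the maximum in
Eq.~\eqref{lambda} is smaller than $e^{[\lambda(\bm y)+\varepsilon]t_0}$. This
inequality persists for the propagator $\tilde U$ at any frequency vector
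$\tilde{\bm\Omega}$ near $\bm\Omega$. Iterating it yields
\begin{equation}
\|\tilde U(t,\bm\theta+i\bm y)\|\le C_\varepsilon
e^{[\lambda(\bm y)+\varepsilon]t}.
\label{uniform}
\end{equation}
In the manner of a Combes--Thomas estimate \cite{Combes}, we now shift the
phase integration in Eq.~\eqref{qk} by $\pm i\bm y$. Whenever
$\lambda(\bm y)<\gamma$ and $|y_j|<R$, the time integral converges and
\begin{equation}
|q_{\bm k}(\tilde{\bm\Omega})|\le C_{\bm y}e^{-|\bm k\cdot\bm y|}
\label{upper}
\end{equation}
for all resonances in a neighborhood of $\bm\Omega$.

Henceforth $N=2$ and $\Omega_1=1$. We study reduced fractions
$\tilde\alpha=p/q$ near an irrational $\alpha>0$ and write
$\bm\Omega=(1,\alpha)$, $\tilde{\bm\Omega}=(1,\tilde\alpha)$, and
$\bm k=(p,-q)$. With $\lambda(y)\equiv\lambda(0,y)$ evaluated at $\alpha$, the
central quantity is
\begin{equation}
h=\sup\{y>0:\lambda(y)<\gamma\}.
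\label{h}
\end{equation}
It is positive, and it is finite unless $\lambda$ is constant.

We define the height of a peak as
$\mathcal H_{p/q}=\max_{\bm\varphi}\overline Q_\infty-
\min_{\bm\varphi}\overline Q_\infty$. Only multiples of $\bm k$ occur in
Eq.~\eqref{average}. Thus, for every $0<y<\min(h,R)$,
\begin{equation}
2|q_{\bm k}|\le\mathcal H_{p/q}=4|q_{\bm k}|+O(e^{-2yq})=O(e^{-yq}).
\label{Hq}
\end{equation}

To go beyond this bound, consider the one-period propagator
$M(\phi)=U(2\pi,(0,\phi))$ as a cocycle over the rotation
$\phi\to\phi+2\pi\alpha$ of the circle $\mathrm{Im}\,\phi=y$. By unique
ergodicity, its largest Lyapunov exponent is $2\pi\lambda(y)$ \cite{Furman}.
We use three results of Avila, Jitomirskaya, and Sadel on analytic cocycles
with irrational $\alpha$ (Theorems 1.2--1.5 and Sec.~3 of Ref.~\cite{AJS}):

(i) The phase-averaged Lyapunov exponents are jointly continuous in $M$ and in
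the frequency, also when $\alpha$ is approached by rationals.

(ii) The function $2\pi\lambda(y)$ is piecewise linear with isolated corners.
Its slopes $\nu$ are rational numbers with denominator at most $d$.

(iii) If $\lambda$ has no corner at $y$ and the largest exponent there is
simple, then $\mathbb C^d$ splits into an invariant line and an invariant
hyperplane, both holomorphic in $\phi$ near $\mathrm{Im}\,\phi=y$. The growth
on the line exceeds that on the hyperplane by a factor exponential in time,
uniformly in $\phi$.

We call $\gamma$ \emph{regular} if $h$ is finite and is not a corner. In this
case
\begin{equation}
\lambda(y)=\gamma+\beta(y-h),\qquad\beta=\frac{\nu}{2\pi}>0,
\label{affine}
\end{equation}
for $|y-h|\le\delta$, with some $0<\delta<h$. By (ii), if $\lambda$ is not
constant, all but countably many $\gamma>\lambda(0)$ are regular. Moreover,
$h$ is piecewise linear in $\gamma$ with the quantized slope
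\begin{equation}
\frac{dh}{d\gamma}=\frac{2\pi}{\nu}.
\label{slope}
\end{equation}

\section{Generic height of the resonance peaks}

A lower bound cannot hold for every pump and observable, since $b$ or $c$ may
vanish or obey a selection rule. We exclude such cases in the spirit of
prevalence \cite{Hunt}. Take $R$ finite and add to each component of $b$ and
$c$ an independent copy of
\begin{equation}
\zeta\sum_{\bm m\in\mathbb Z^2}e^{-R|\bm m|}
[X_{\bm m}\cos(\bm m\cdot\bm\theta)+Y_{\bm m}\sin(\bm m\cdot\bm\theta)].
\label{random}
\end{equation}
Here $|\bm m|=|m_1|+|m_2|$, the strength $\zeta>0$ is arbitrarily small, and
the $X_{\bm m}$, $Y_{\bm m}$ are independent and uniform in $[-1,1]$. This
leaves $L$, and hence $h$, unchanged.

Let $\gamma$ be regular and $h<R$. We shall find harmonics of $b$ and $c$ of
order $o(q)$ that contribute $e^{-hq-o(q)}$ to $q_{\bm k}$. In this section
$\varepsilon$ is small, and $p/q$ is sufficiently close to $\alpha$ depending
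on $\varepsilon$, so that $q$ is large. The constants $C$, $C_1$ and those
implied by $O(\cdot)$ are independent of $\varepsilon$ and $q$.

First, we locate a large Fourier coefficient $\tilde U_{\bm n}(t)$ of
$\tilde U(t,\bm\theta)$. Replacing $t$ by $t+i\tau$ and $\bm\theta$ by
$\bm\theta\pm i\tilde{\bm\Omega}$, with $|\tau|\le1$, multiplies $\tilde U$ on
both sides by propagators over bounded imaginary times. These are bounded.
Therefore Eq.~\eqref{uniform} implies
\begin{equation}
\|\tilde U_{\bm n}(t+i\tau)\|\le C_\varepsilon
e^{[\lambda(y)+\varepsilon]t+n_2y-|\bm n\cdot\tilde{\bm\Omega}|}
\label{Un}
\end{equation}
for $t\ge0$ and $y=h\pm\delta$. On the other hand, the infimum corresponding
to Eq.~\eqref{lambda} at $\tilde\alpha$ is at least the phase-averaged growth
rate. By (i), the latter exceeds $\gamma-\varepsilon$ at $y=h$. Hence, for all
$t\geq0$,
\begin{equation}
\sum_{\bm n}e^{-\gamma t-n_2h}\|\tilde U_{\bm n}(t)\|\ge e^{-\varepsilon t}.
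\label{sum}
\end{equation}
By Eqs.~\eqref{affine} and \eqref{Un}, each term is at most
$C_\varepsilon\exp(\varepsilon t-\delta|\beta t+n_2|-
|\bm n\cdot\tilde{\bm\Omega}|)$. Let $t_*=q/\beta$. For $t_*\le t\le t_*+1$,
the $O(q^2)$ terms with $|\bm n-\bm k|\le C\varepsilon q$ therefore add up to
at least $e^{-\varepsilon t}/2$. For one such $\bm n$, some matrix element
$g(t)$ of $\tilde U_{\bm n}(t)$ must then obey
\begin{equation}
\int_0^\infty dt\,|e^{hq'-\gamma t}g(t)|^2\ge e^{-C\varepsilon q},
\qquad q'=-n_2.
\label{L2}
\end{equation}

Second, we pass to the normalized Laplace transform
\begin{equation}
f(s)=e^{hq'+(s-\gamma)q'/\beta}\int_0^\infty dt\,e^{-st}g(t).
\label{laplace}
\end{equation}
Equation~\eqref{Un} gives
$|e^{hq'-\gamma t}g(t)|\le C_\varepsilon
e^{\varepsilon t-\delta|\beta t-q'|}$. Thus $f$ is analytic and bounded by
$e^{C_1\varepsilon q}$ for $|\mathrm{Re}\,s-\gamma|\le r\equiv\beta\delta/2$.
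For $s=\gamma+i\xi$, we deform the path so that it runs from $0$ to
$-i\,\mathrm{sgn}\,\xi$ and then parallel to the real axis. Using
$y=h+\delta$ on the vertical segment, we find
\begin{equation}
|f(\gamma+i\xi)|\le e^{C\varepsilon q-|\xi|}
+C_\varepsilon e^{-\delta q'}/|\xi|.
\end{equation}
Together with Eq.~\eqref{L2} and Plancherel's theorem, this provides a point
$s_0=\gamma+i\xi_0$ with $\xi_0=O(\varepsilon q)$ and, after enlarging $C_1$,
with $|f(s_0)|\ge e^{-C_1\varepsilon q}$.

Third, we move $\xi_0$ to a combination frequency. Since $\alpha$ is
irrational, there is an integer $n_0$, independent of $\varepsilon$, such that
any $n_0$ consecutive multiples of $\tilde\alpha$ are $r/3$-dense modulo one.
Let $J=\lceil4C_1\varepsilon q\rceil$, so that $n_0J<q$. Choosing one multiple
from each of $J$ consecutive blocks gives points
$s_j=\gamma+i\bm m^{(j)}\cdot\tilde{\bm\Omega}$ with $|s_j-s_0|\le r/3$ and
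$|\bm m^{(j)}|=O(\varepsilon q)$. As $p$ and $q$ are coprime, these points are
at least $1/q$ apart.

We order them by imaginary part and interpolate $f$ at them. The $j$th
Lagrange weight at $s_0$ is at most $(rq/3)^{J-1}/[(j-1)!(J-j)!]$ in modulus.
Hermite's remainder formula on the circle $|s-s_0|=r$ then yields
\begin{equation}
|f(s_0)|\le\frac{(2rq/3)^{J-1}}{(J-1)!}\max_{1\le j\le J}|f(s_j)|
+2^{-J}e^{C_1\varepsilon q}.
\end{equation}
The last term is below $|f(s_0)|/2$. By Stirling's formula,
$|f(s_j)|\ge e^{-Cq\varepsilon\ln(1/\varepsilon)}$ for some $j$.

Now insert into Eq.~\eqref{qk} the harmonics
$c\propto e^{-i\bm m^{(j)}\cdot\bm\theta}$ and
$b\propto e^{i(\bm k-\bm n+\bm m^{(j)})\cdot\bm\theta}$, in the components
that select $g$. The result is precisely the integral in Eq.~\eqref{laplace}
at $s=s_j$. Both harmonics have order $O(\varepsilon q)$, so their weights in
Eq.~\eqref{random} are at least $e^{-C\varepsilon q}$.

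The coefficient $q_{\bm k}$ is affine in the random variables of $b$ and
affine in those of $c$. Let $D_{p/q}$ be the largest modulus of a mixed
derivative with respect to one variable of each kind. This number is not
random. Writing the two harmonics in terms of sines and cosines and letting
$\varepsilon\to0$, we have shown that
\begin{equation}
\liminf_{p/q\to\alpha}\,q^{-1}\ln D_{p/q}\ge-h.
\label{D}
\end{equation}

Finally, with all other variables fixed,
$q_{\bm k}=(DX+D_1)X'+D_2X+D_3$, where $|D|=D_{p/q}$. For complex $a\neq0$ and
$a'$, the event $|aX+a'|<\tau|a|$ has probability at most $\tau$. Applied
twice, this shows that $|q_{\bm k}|<\tau^2D_{p/q}$ has probability at most
$2\tau$. We take $\tau=(p+q)^{-3}$ and sum over all fractions with a stable
steady state. By the Borel--Cantelli lemma, almost surely
$|q_{\bm k}|\ge(p+q)^{-6}D_{p/q}$ with finitely many exceptions. This event
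does not refer to $\alpha$. Combining it with Eqs.~\eqref{Hq} and \eqref{D},
we arrive at the rule for the peak heights.

\emph{For almost every perturbation \eqref{random}, and simultaneously for all
irrational $\alpha$ at which $\gamma$ is regular and $h<R$,}
\begin{equation}
\lim_{p/q\to\alpha}\frac1q\ln\mathcal H_{p/q}=-h.
\label{law}
\end{equation}
Thus, near a given frequency ratio, the simplicity of a fraction is measured
by its order $p+q$, and each unit of order costs a factor
$e^{-h/(1+\alpha)}$. The rate is the same for all generic pumps and
observables.

\section{Equivalent resonances}

We now keep $b$ and $c$ fixed, without any random perturbation, and compute
the prefactor. Let $\gamma$ be regular and $h+\delta<R$. We further assume
that the largest Lyapunov exponent at $y=h$ is simple and that $\alpha$ is
Diophantine, i.e., the distance of $n\alpha$ from the integers is bounded below
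by a constant times a power of $1/n$. The latter holds for almost all
$\alpha$. We decrease $\delta$ when necessary.

Holomorphic line bundles on an annulus are trivial. Hence (iii) provides a
periodic holomorphic vector $u_0(\phi)$ spanning the invariant line, and a row
vector $v_0(\phi)$ annihilating the hyperplane, with $v_0u_0=1$. They satisfy
\begin{equation}
M(\phi)u_0(\phi)=e^{-i\nu\phi+\mu(\phi)}u_0(\phi+2\pi\alpha)
\label{line}
\end{equation}
with a periodic $\mu$. The winding number in the exponent fixes the slope of
$\lambda$. It is therefore the $\nu$ of Eq.~\eqref{affine}, which now is a
positive integer. Since $\alpha$ is Diophantine, the equation
$\psi(\phi+2\pi\alpha)-\psi(\phi)=\mu(\phi)-\langle\mu\rangle$ is solved by a
convergent Fourier series. After replacing $u_0$ by $e^\psi u_0$ and $v_0$ by
$e^{-\psi}v_0$, we may thus take $\mu$ constant.

Put $2\pi\kappa=\mu+i\pi\nu\alpha$, so that
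$\lambda(y)=\mathrm{Re}\,\kappa+\beta y$. With
$S(t)=\kappa t+i\beta\alpha t^2/2$ and $\phi=\theta_2-\alpha\theta_1$, we define
\begin{align}
u(\bm\theta)&=e^{-S(\theta_1)}U(\theta_1,(0,\phi))u_0(\phi),\\
v(\bm\theta)&=e^{S(\theta_1)}v_0(\phi)U(\theta_1,(0,\phi))^{-1}.
\end{align}
Both are periodic in $\theta_2$. By Eq.~\eqref{line}, the shift
$\theta_1\to\theta_1+2\pi$ multiplies $u$ by $e^{-i\nu\theta_2}$ and $v$ by
$e^{i\nu\theta_2}$. Up to its sign, $\nu$ is thus the Chern number of $u$. This
is the complex-phase counterpart of the relation between quasienergy slopes
and Chern numbers found in Ref.~\cite{Crowley}.

Let $\tilde S$ denote $S$ with $\alpha$ replaced by $\tilde\alpha$ in the
quadratic term. We approximate $\tilde U$ by
\begin{equation}
\tilde W(t,\bm\theta)=e^{\tilde S(\theta_1+t)-\tilde S(\theta_1)}
u(\bm\theta+\tilde{\bm\Omega}t)v(\bm\theta).
\end{equation}
This matrix is periodic in both phases and obeys the composition law of a
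propagator. For real $\theta_1$ and $\mathrm{Im}\,\theta_2=y=h\pm\delta$, its
norm is at most $Ce^{\lambda(y)t}$ for all real $t$.

To estimate the error, let $P=1-uv$ and
$V(t,\bm\theta)=P(\bm\theta+\tilde{\bm\Omega}t)U(t,\bm\theta)P(\bm\theta)$. By
(iii), there is a $t_0$ such that $\|V\|\le e^{\lambda(y)t}/2$ for
$t_0\le t\le2t_0$, provided that $\epsilon=|\tilde\alpha-\alpha|$ is small. For
these times, $\tilde U=\tilde W+V+O(\epsilon)$. We divide any longer time into
$n$ equal steps in this range. In a product of consecutive factors
$\tilde W+V$, all mixed terms vanish because $Pu=0$ and $vP=0$. Such a product
thus equals $\tilde W+O(2^{-n}e^{\lambda(y)t})$. Expansion in the
$O(\epsilon)$ terms adds at most $Ce^{\lambda(y)t}[(1+C\epsilon)^n-1]$. For
some $\eta>0$ and all $t\ge0$, we obtain
\begin{equation}
\|\tilde U-\tilde W\|\le Ce^{\lambda(y)t}
\big(e^{-\eta t}+\epsilon te^{C\epsilon t}\big).
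\label{error}
\end{equation}

Let $q\epsilon=|q\alpha-p|\le1$ and let $q$ be large. In Eq.~\eqref{qk} we
choose $y=h+\delta$ for $t<t_*$ and $y=h-\delta$ for $t>t_*$. Then
\begin{equation}
|e^{-i\bm k\cdot\bm\theta}|\,e^{[\lambda(y)-\gamma]t}
=e^{-hq-\beta\delta|t-t_*|}.
\end{equation}
By Eq.~\eqref{error}, replacing $\tilde U$ by $\tilde W$ and extending the time
integral to the whole real axis changes $q_{\bm k}$ by $e^{-hq}O(q\epsilon)$.
Here, the Diophantine condition has been used to absorb terms that are
exponentially small in $q$.

The remaining integral factorizes after a Zak transform \cite{Zak}. The
behavior of $u$ and $v$ under $\theta_1\to\theta_1+2\pi$ allows us to write
\begin{align}
c(\bm\theta)u(\bm\theta)&=\sum_nc_n(\theta_1-n/\beta)e^{-in\theta_2},\\
v(\bm\theta)b(\bm\theta)&=\sum_mb_m(\theta_1-m/\beta)e^{im\theta_2},
\end{align}
where the functions $c_n$ and $b_m$ depend on their index only modulo $\nu$.
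Cauchy's estimates give $|c_n(\tau)|\le Ce^{\beta y\tau}$ and
$|b_m(\tau)|\le Ce^{-\beta y\tau}$ for both $y=h\pm\delta$. Therefore
\begin{align}
\hat c_n&=\int_{-\infty}^\infty d\tau\,e^{S(\tau)-\gamma\tau}c_n(\tau),
\label{chat}\\
\hat b_m&=\int_{-\infty}^\infty d\tau\,e^{-S(\tau)+\gamma\tau}b_m(\tau)
\label{bhat}
\end{align}
have exponentially decaying integrands.

The average over $\theta_2$ selects $n=m+q$. We substitute
$\theta_1=\tau+m/\beta$ and $\theta_1+t=\tau'+n/\beta$. Owing to the resonance
condition $q\tilde\alpha=p$, the total exponent becomes
\begin{equation}
\begin{split}
&\tilde S(\theta_1+t)-\tilde S(\theta_1)-\gamma t-ip\theta_1-in\tilde\alpha t\\
&\quad=[\tilde S(\tau')-\gamma\tau']-[\tilde S(\tau)-\gamma\tau]\\
&\qquad+(\kappa-\gamma)q/\beta-i\pi p(q+2m)/\nu.
\end{split}
\end{equation}
As $m$ runs through one residue class and $\theta_1$ through one period, $\tau$
covers the real axis once. Replacing $\tilde S$ by $S$ in the resulting
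integrals costs $O(\epsilon)$, and we find
\begin{align}
q_{\bm k}&=e^{(\kappa-\gamma)q/\beta-i\pi pq/\nu}\,[F_{p,q}+O(q\epsilon)],\\
F_{p,q}&=\frac1{2\pi}\sum_{j=0}^{\nu-1}e^{-2\pi ipj/\nu}\,\hat c_{j+q}\hat b_j.
\label{F}
\end{align}
Since $\mathrm{Re}\,(\kappa-\gamma)/\beta=-h$, Eq.~\eqref{Hq} yields our second
main result. \emph{Under the assumptions of this section, for every pump and
every observable,}
\begin{equation}
\mathcal H_{p/q}=4e^{-hq}\big[\,|F_{p,q}|+O(|q\alpha-p|)\big].
\label{height}
\end{equation}
Good approximants of $\alpha$ whose numerators and denominators agree modulo
$\nu$ are therefore equivalent, in the sense that they share the same
prefactor.

It remains to see when $F_{p,q}\neq0$. Parseval's identity applied to
Eq.~\eqref{F} gives the sum rule
\begin{equation}
\sum_{p=0}^{\nu-1}|F_{p,q}|^2=\frac\nu{4\pi^2}
\sum_{j=0}^{\nu-1}|\hat c_{j+q}\hat b_j|^2.
\label{sumrule}
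\end{equation}
Equations~\eqref{chat} and \eqref{bhat} are two-sided Laplace transforms,
analytic in $\gamma$. Each has only isolated zeros, unless its integrand
vanishes identically.

Suppose that $L$ depends on $\theta_2$ only through a term linear in
$\cos\theta_2$. Write $e^{S(\theta_1)}u=\sum_n\psi_n(\theta_1)e^{-in\theta_2}$.
The $\psi_n$ obey linear differential equations with periodic coefficients,
which couple $n$ only to $n\pm1$. They also satisfy
$|e^{-\gamma t}\psi_n(t)|\le C_ne^{-\beta\delta|t|}$. If one $\psi_j$ vanished
identically, so would all $\psi_n$ with $n\equiv j$ modulo $\nu$. The chain
would then split into finite periodic systems. By Floquet's theorem, such a
system has no nonzero solution that decays in both time directions after
multiplication by $e^{-\gamma t}$. We would obtain $u=0$, a contradiction.

Consequently, for a constant observable $c$ outside $\nu$ proper subspaces,
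none of the $c_j$ vanishes identically. Assume also that the pump couples to
the dominant mode, $vb\not\equiv0$. Then, except for isolated values of
$\gamma$, Eq.~\eqref{sumrule} gives a $p_0$ with $F_{p_0,1}\ne0$. The adjoint
equation gives the same conclusion with the roles of $b$ and $c$ exchanged.

The class $(p_0,1)$ modulo $\nu$ contains infinitely many reduced fractions
with $|q\alpha-p|=O(1/q)$. To see this, recall that two consecutive
continued-fraction convergents of $\alpha$ form a basis of $\mathbb Z^2$. The
coordinates of the class in this basis have no common factor with $\nu$, so
they can be represented by a coprime positive pair from a fixed finite list.
The corresponding combination of the convergents is the required fraction.
Along these fractions, $e^{hq}\mathcal H_{p/q}$ \emph{converges to a nonzero
constant with an error} $O(1/q)$.

\section{Examples for the bichromatic case}

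The two models of Refs.~\cite{Olivera20,Olivera22} have peaks of the same
shape. Their heights, however, obey different laws.

\subsection{Classical system}

For $d=1$, the exponent $\lambda(y)$ is the phase average of $L$, which a
complex shift does not change. Hence $h=\infty$, and for $R=\infty$ the peaks
decay faster than any exponential by Eq.~\eqref{Hq}. This covers two-state rate
equations. It also covers the random walk of Ref.~\cite{Olivera20}, whose
velocity is proportional to $\sinh(A_1\cos\theta_1+A_2\cos\theta_2)$. In this
case $q_{\bm k}$ vanishes for even $p+q$. Otherwise it is proportional to the
product $I_p(A_1)I_q(A_2)$ of modified Bessel functions, so that the decay is
factorial.

\subsection{Dissipative two-level system}

We set $\hbar=1$ and consider $H=\bm B\cdot\bm\sigma$ with
\begin{equation}
\bm B=\frac\Delta2\bm e+A_1\cos\theta_1\,\bm e_x+A_2\cos\theta_2\,\bm e_z,
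\end{equation}
where $\bm e=(\sin\vartheta,0,\cos\vartheta)$, $\Delta>0$, and $A_1A_2\ne0$.
The Bloch vector obeys Eq.~\eqref{eom} with
\begin{equation}
Lx=2\bm B\times x-\Gamma_0(\bm e\cdot x)\bm e,\qquad
b=-(\gamma+\Gamma_0)\bm e,
\end{equation}
where $\gamma>0$ and $0\le\Gamma_0\le\gamma$. The relaxation times are
$T_2=1/\gamma$ and $T_1=1/(\gamma+\Gamma_0)$. The Lindblad equation of
Ref.~\cite{Olivera22} has $\Gamma_0=\gamma$, while $\Gamma_0=0$ describes
isotropic relaxation to the ground state. The observable is a constant unit
vector $c$.

At complex phases, the Hermitian part of $L$ is bounded above by
$2|\mathrm{Im}\,\bm B|$. For $|\mathrm{Im}\,\theta_j|=y_j$ as below, this is at
most $\gamma/2$. Equation~\eqref{qk} then gives, at every resonance,
\begin{equation}
|q_{\bm k}|\le4e^{-py_1-qy_2},\qquad
\sinh y_j=\frac{\gamma}{4\sqrt2\,|A_j|}.
\label{explicit}
\end{equation}
This bound scales as $A_1^pA_2^q$ for weak driving and holds for all
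amplitudes.

Next we show that, for each irrational $\alpha$, the rate $h$ is finite for
almost all $(\Delta,\vartheta,A_1,A_2,\Gamma_0)$. The idea is to continue the
parameters analytically to a model in which no cancellations occur. Let
$w=\Delta e^{-i\vartheta}/2$. In the eigenbasis of $\sigma_y$, and after a
constant diagonal rescaling, $-iH$ becomes an off-diagonal matrix $K$ with
\begin{align}
K_{12}&=1+a_0(a_2\cos\theta_2-a_1\cos\theta_1),\\
K_{21}&=E-a_1\cos\theta_1-a_2\cos\theta_2.
\end{align}
Here $E=-\Delta^2/4$, $a_0=w^{-2}$, $a_1=iwA_1$, and $a_2=wA_2$. On traceless
matrices $X$, the generator acts as
$LX=[K,X]+\chi\,\mathrm{tr}(K_0X)K_0$, where $K_0$ is the static part of $K$
and $\chi=2\Gamma_0/\Delta^2$. It is a polynomial in
$z=(E,a_0,a_1,a_2,\chi)\in\mathbb C^5$, and the change of parameters is locally
biholomorphic.

Suppose that $\lambda(y)=\lambda(0)\le0$ for all $y$ on a set of physical
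parameters of positive measure. For each positive integer $Y$, the $n$th
Fourier coefficient of $U$ with respect to $\theta_2$ is then bounded by
$C_Ye^{t-Y|n|}$. Discarding a small set for each $Y$, we can make all $C_Y$
uniform on a compact set of positive measure. Its image $Z\subset\mathbb C^5$
is not pluripolar \cite{Klimek}.

Take a ball containing $Z$ and $z_0=(3,0,1,1,0)$. On this ball the same
coefficients are bounded by $e^{\Lambda t}$ with some $\Lambda\ge1$. The
two-constants theorem \cite{Klimek} states that there is a $\varpi\in(0,1]$ with
$|G(z_0)|\le(\sup_Z|G|)^\varpi(\sup_{\rm ball}|G|)^{1-\varpi}$ for every
bounded holomorphic $G$. The coefficients at $z_0$ are therefore at most
$C'_Ye^{\Lambda t-\varpi Y|n|}$ for every $Y$. It follows that
$\lambda(y)\le\Lambda$ at $z_0$ for all $y$. Being convex, $\lambda$ is
constant there.

At $z_0$, however, $\lambda$ is twice the growth rate of the homogeneous part
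of
\begin{equation}
-\ddot\Psi+(3-\cos\theta_1-\cos\theta_2)\Psi=1.
\label{hill}
\end{equation}
This rate is positive at $y=0$, since the bracket is at least one. If it is
constant, (iii) provides holomorphic growing and decaying directions for every
$y$. The Green function built from them shows that the unique bounded solution
$\Psi(\bm\theta)$ is entire in $\theta_2$. Its Fourier coefficients thus decay
faster than any exponential in $n_2$. On the other hand, they satisfy
\begin{equation}
[(\bm n\cdot\bm\Omega)^2+3]\Psi_{\bm n}=\delta_{\bm n,\bm0}
+\frac12\sum_{|\bm m-\bm n|=1}\Psi_{\bm m}.
\end{equation}
Iteration converges in $\ell^1$ and represents $\Psi_{\bm n}$ as a sum over
lattice paths with positive weights. Along a staircase path on which
$|\bm n\cdot\bm\Omega|\le1+\alpha$, we obtain
$3\Psi_{\bm n}\ge[2(1+\alpha)^2+6]^{-|\bm n|}$. This contradiction proves that
$h<\infty$ almost everywhere. The same proof in the subspace $\chi=0$ applies
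to $\Gamma_0=0$ and almost all $(\Delta,\vartheta,A_1,A_2)$.

Whenever the dominant mode exists, the pump couples to it. Indeed, for a
constant vector $\bm a$, differentiating $v\bm a\equiv0$ along the flow gives
$vL\bm a\equiv0$. Since $\bm B\times\bm e$ is parallel to $\bm e_y$ and does
not vanish identically, $v\bm e\equiv0$ implies $v\bm e_y\equiv0$. The
component of $L\bm e_y$ along $\bm e\times\bm e_y$ is
$2\bm B\cdot\bm e\not\equiv0$. Hence $v$ would vanish, which is impossible.

For $\Gamma_0=0$, the propagator is the adjoint action of an
$\mathrm{SL}(2,\mathbb C)$ matrix. Its growth rates at $y=h$ are $\gamma$, $0$,
and $-\gamma$, so the largest is simple. Moreover, $\nu$ is even, because the
slopes for $\mathrm{SL}(2,\mathbb C)$ are integers \cite{Avila}. All hypotheses
are thus verified.

\emph{Let the relaxation be isotropic and $\alpha$ Diophantine. For almost all
$(\Delta,\vartheta,A_1,A_2)$, every spin direction outside finitely many
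planes, and all but countably many $\gamma$ in any compact subinterval of
$(0,\infty)$ consisting of regular values, Eq.~\eqref{height} holds with
$0<h<\infty$ and with a nonzero prefactor on at least one class of reduced
fractions.}

For $0<\Gamma_0\le\gamma$, the damping is regular for almost all parameters.
Then Eq.~\eqref{law} applies, and so does Eq.~\eqref{height} for Diophantine
$\alpha$ wherever the largest exponent is simple. On the particular line
$\Gamma_0=\gamma$, we have proved the bounds \eqref{Hq} and \eqref{explicit}
and, almost everywhere, the finiteness of $h$. Regularity and simplicity remain
hypotheses on this line.

\section{Proposal for an implementation with a trapped ion}

Isotropic relaxation can be realized with a single ion. One applies $H(t)$ and
reinitializes the qubit by optical pumping at Poisson-distributed times with
rate $\gamma$. The spin is read out by resonance fluorescence
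\cite{Leibfried}. Since $\gamma$ is then a control parameter, one can test
Eq.~\eqref{slope} without knowing $h$. For two rates on the same linear piece,
the heights along a class of equivalent resonances with nonzero prefactors obey
\begin{equation}
\ln\frac{\mathcal H_{p/q}(\gamma_1)}{\mathcal H_{p/q}(\gamma_2)}
=\frac{(\gamma_2-\gamma_1)\mathcal T}{\nu}+\mathrm{const}+O(|q\alpha-p|),
\end{equation}
where $\mathcal T=2\pi q/\Omega_1$ is the common period of the drives. The
slope with respect to $\mathcal T$ measures the even integer $\nu$. Notice that
$\mathcal T/\nu$ is the time in which a topological frequency converter
\cite{Martin} with Chern number $\nu$ exchanges $q$ quanta of the second drive
for $p$ quanta of the first.

\section{Conclusions and future perspectives}

We have answered the question of Ref.~\cite{Olivera22} for high-order
resonances of bichromatically driven master equations with finitely many
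states. If $\lambda$ is constant, the peaks decay as fast as the analyticity of
pump and observable allows, which for entire functions is faster than any
exponential. Otherwise they generically decay exponentially, with the rate
given by $\lambda(h)=\gamma$. For a simple dominant mode and Diophantine
$\alpha$, one integer fixes both the dependence of this rate on the damping and
the period of the prefactor in $p$ and $q$. Equation~\eqref{Hq} also shows that
higher harmonics within such a peak are exponentially smaller than the first.
This agrees with the nearly pure sinc envelopes found numerically in
Refs.~\cite{Olivera20,Olivera22}.

Apart from Eq.~\eqref{explicit}, our results are asymptotic, and we have not
estimated the order at which this regime sets in. Further open problems are the
behavior at the corners of $\lambda$, the sharpness of Eq.~\eqref{upper} for
three or more frequencies, and the extension to nonlinear equations of motion
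and to infinite state spaces.

\begin{thebibliography}{99}

\bibitem{Hanggi} H\"anggi P. and Marchesoni F., Rev. Mod. Phys. \textbf{81} (2009) 387.

\bibitem{Forster} Forster F. \emph{et al.}, Phys. Rev. B \textbf{92} (2015) 245422.

\bibitem{Casado13} Casado-Pascual J., Cubero D. and Renzoni F., Phys. Rev. E \textbf{88} (2013) 062919.

\bibitem{Cubero} Cubero D., Casado-Pascual J. and Renzoni F., Phys. Rev. Lett. \textbf{112} (2014) 174102.

\bibitem{Olivera20} Olivera M. L., Casado-Pascual J. and Kohler S., Eur. Phys. J. B \textbf{93} (2020) 30.

\bibitem{Olivera22} Olivera-Atencio M. L., Lamata L., Kohler S. and Casado-Pascual J., \emph{Universal patterns in multifrequency-driven dissipative systems}, arXiv:2201.08665 (2022).

\bibitem{Cuesta} Cuesta J. A., Quintero N. R. and Alvarez-Nodarse R., Phys. Rev. X \textbf{3} (2013) 041014.

\bibitem{Casado15} Casado-Pascual J., Cuesta J. A., Quintero N. R. and Alvarez-Nodarse R., Phys. Rev. E \textbf{91} (2015) 022905.

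\bibitem{Martin} Martin I., Refael G. and Halperin B., Phys. Rev. X \textbf{7} (2017) 041008.

\bibitem{Crowley} Crowley P. J. D., Martin I. and Chandran A., Phys. Rev. B \textbf{99} (2019) 064306.

\bibitem{Nathan} Nathan F., Ge R., Gazit S., Rudner M. S. and Kolodrubetz M., Phys. Rev. Lett. \textbf{127} (2021) 166804.

\bibitem{Herman} Herman M. R., Comment. Math. Helv. \textbf{58} (1983) 453.

\bibitem{Avila} Avila A., Acta Math. \textbf{215} (2015) 1.

\bibitem{AJS} Avila A., Jitomirskaya S. and Sadel C., J. Eur. Math. Soc. \textbf{16} (2014) 1915; arXiv:1306.1605.

\bibitem{Ge} Ge L., Jitomirskaya S., You J. and Zhou Q., arXiv:2306.16387 (2023).

\bibitem{Fang} Fang J., Zhou Q. and Wen X., arXiv:2501.04795 (2025).

\bibitem{Combes} Combes J. M. and Thomas L., Commun. Math. Phys. \textbf{34} (1973) 251.

\bibitem{Furman} Furman A., Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{33} (1997) 797.

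\bibitem{Hunt} Hunt B. R., Sauer T. and Yorke J. A., Bull. Amer. Math. Soc. \textbf{27} (1992) 217.

\bibitem{Zak} Zak J., Phys. Rev. Lett. \textbf{19} (1967) 1385.

\bibitem{Klimek} Klimek M., \emph{Pluripotential Theory} (Oxford University Press) 1991.

\bibitem{Leibfried} Leibfried D., Blatt R., Monroe C. and Wineland D., Rev. Mod. Phys. \textbf{75} (2003) 281.

\end{thebibliography}

\end{document}
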